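# A short proof of the classification of quasi-isometric center actions in dimension 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espitia, Martinchich and Potrie classified the partially hyperbolic diffeomorphisms of closed 3-manifolds that act quasi-isometrically on a center foliation and are chain-recurrent or have a dense center leaf. Such a map is a skew-product or has an iterate that is a discretized Anosov flow. We give an elementary proof of the full theorem. At a periodic compact center leaf, the dynamics and the holonomy define two commuting maps. Translation numbers and the pigeonhole principle give a relation between them, and the two possible forms of this relation are the two cases of the theorem.

## 1. Introduction

Let $M$ be a closed connected 3-manifold. Let $f:M\to M$ be a partially hyperbolic $C^1$ diffeomorphism, with invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line fields and strong foliations $W^s,W^u$. Let $W^c$ be an $f$-invariant foliation tangent to $E^c$. Write $W^\sigma_r(x)$ for the closed $r$-ball about $x$ in its leaf, and $d_c$ for distance along center leaves. We use the definitions of [EMP].

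- $f$ *acts quasi-isometrically* on $W^c$ if there are $r,R>0$ such that $f^n(W^c_r(x))\subset W^c_R(f^nx)$ for all $x\in M$ and $n\in\mathbb Z$.
- $f$ is *chain-recurrent* if $M$ is the only nonempty open set $U$ with $f(\overline U)\subset U$.
- $f$ is a *skew-product* if it preserves a center foliation by circles of uniformly bounded length.
- $f$ is a *discretized Anosov flow* if $f(x)=\varphi_{\tau(x)}(x)$ for a continuous flow $\varphi$ with $C^1$ orbits and a continuous function $\tau>0$.

**Theorem** ([EMP, Theorem A]). *Suppose that $f$ acts quasi-isometrically on $W^c$.*

1. *If $f$ is chain-recurrent, then $f$ is a skew-product or an iterate of $f$ is a discretized Anosov flow.*
2. *If $W^c$ has a dense leaf, then an iterate of $f$ is a discretized Anosov flow.*

### Previous work

Bonatti and Wilkinson [BW] gave criteria for recognizing the two models near a periodic compact center leaf of a transitive map. Bonatti and Zhang [BZ] used them to classify transitive maps with topologically neutral center.

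The proof of the Theorem in [EMP] splits according to $\pi_1(M)$. The virtually solvable case uses the Hammerlindl–Potrie classification [HP]. The other case uses results on invariant tori, the theorems of Novikov and Candel, two theorems of Fenley and Potrie on the geometry of leaves, and the theory of collapsed Anosov flows [BFP]. These produce a topological Anosov flow. A theorem of Barthelmé and Gogolev [BG] on its self-orbit equivalences then finishes the proof.

Independently, Feng [F] obtained the classification under the stronger assumption that every point is non-wandering. He treats the transitive case through periodic compact center leaves and also proves an accessibility theorem. More recently, Fenley and Potrie [FP] proved a general collapsed Anosov flow theorem for chain-transitive maps when $\pi_1(M)$ has exponential growth. It offers another route to the middle step of part (1), by way of a deeper result.

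### What is new

The statement is that of [EMP], and the contribution is the proof. It uses none of the theorems above. It needs no fundamental group, covering space, orientability assumption, coarse geometry or theory of Anosov flows, and both cases come from one argument (Proposition 6).

Apart from textbook facts, we use one result, which is also the starting point of [EMP].

**Dynamical coherence** (Martinchich [M, Theorem B′(1)]). *If a partially hyperbolic diffeomorphism of a closed manifold acts quasi-isometrically on a one-dimensional invariant center foliation $W^c$, then there are invariant foliations $W^{cs}$ and $W^{cu}$, tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, with $W^c=W^{cs}\cap W^{cu}$.*

This holds in every dimension and without any recurrence. We use it to obtain local product coordinates.

Several ideas come from earlier work. Extending holonomies by iteration appears in [M] and [EMP]. Lemma 4 adapts the trapping-region and gap arguments of [EMP, §3]. Lemma 5 is a version of Anosov's closing lemma. The pigeonhole step was suggested by the Barthelmé–Gogolev argument in [EMP, Appendix A], which takes place in the orbit space of an Anosov flow; translation numbers let us work without the flow. Spreading information from one periodic leaf goes back to [BW]. Lemma 8 is [M, Proposition 3.3], reproved for completeness.

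## 2. Holonomy and return maps

From now on $f$ acts quasi-isometrically on $W^c$. Choose a metric in which $f$ shrinks stable arcs, and $f^{-1}$ shrinks unstable arcs, by a factor at most $\lambda<1$. Stable and unstable leaves are lines, and we give them their leaf topology.

A *circle* is a compact center leaf. It is *periodic* if some positive iterate of $f$ maps it to itself. A *center arc* is a constant-speed path $[0,1]\to M$ in a center leaf. It may be constant, or wind several times around a circle. We reparametrize images of arcs at constant speed, and write $|\cdot|$ for length. Center arcs of length at most $K$ form a compact family.

Cutting an arc into short embedded pieces, we find $C$ such that every center arc $\beta$ satisfies
$$|\beta|\le K\quad\Longrightarrow\quad |f^n\beta|\le K^*:=C(1+K)\quad\text{for all }n\in\mathbb Z. \tag{Q}$$

Define the closed sets
$$X(k,K)=\{x: f^kx\in W^c_K(x)\}\quad(k\ge1),$$
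$$X(0,K)=\text{the union of the circles of length at most }K.$$
Our goal is to show that one of them equals $M$.

**Holonomy.** Let $\beta$ be a center arc from $x$ to $x'$, and let $J\ni x$ be a compact unstable arc. To *slide* $J$ along $\beta$ is to move it continuously through unstable arcs, so that each point moves along its own center leaf and $x$ follows $\beta$. The foliations $W^c$ and $W^u$ are transverse in the surface $W^{cu}(x)$, so there is at most one way to do this. By compactness:

> **(H)** For each $K$ there is $\delta(K)>0$ such that, if $|\beta|\le K$ and $|J|\le\delta(K)$, then sliding is possible and the resulting arc has length at most $1$.

In fact every $J$ can be slid. By (Q), for large $n$ we can slide $f^{-n}J$ along $f^{-n}\beta$, and then we apply $f^n$. The same holds for stable arcs, with time reversed. We obtain homeomorphisms of entire leaves,
$$h_\beta:W^\sigma(x)\to W^\sigma(x'),\qquad \sigma=s,u,$$
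which keep each point in its center leaf. The inverse of $h_\beta$ is $h_{\bar\beta}$, where $\bar\beta$ is the reversed arc. By uniqueness, holonomy respects concatenation and homotopy of paths within a center leaf, and $f\circ h_\beta=h_{f\beta}\circ f$.

**Coordinates.** Each $x$ has a small foliation box for $W^c$, with plaques of length less than $1$, of the following form. Each center plaque is the intersection of the local $cu$-leaf of a point $a\in W^s(x)$ with the local $cs$-leaf of a point $b\in W^u(x)$. We call $(a,b)$ the *coordinates* of the plaque and of its points. They range over a neighborhood of $(x,x)$ in $W^s(x)\times W^u(x)$. A circle contains only finitely many plaques of the box.

**Returns.** A *return* at $x$ is a pair $(k,\beta)$, where $k\in\mathbb Z$ and $\beta$ is a center arc from $f^kx$ to $x$. Its *return map* is the homeomorphism $G=G^s\times G^u$ of $W^s(x)\times W^u(x)$ given by $h_\beta\circ f^k$ on each factor. Since $f h_\beta=h_{f\beta}f$, returns can be composed and inverted, and the integers $k$ add under composition.

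Both $f^k$ and sliding along center leaves send local $cs$-leaves to local $cs$-leaves, and likewise for $cu$. So the map they induce on plaques near $x$ is a product in coordinates, determined by what it does on the two axes. In other words:

> **(R)** If $y$ is close to $x$ and has coordinates $z$, then a center arc that starts at $f^ky$ and is close to $\beta$ ends in the plaque with coordinates $G(z)$.

**Lemma 1.** *Given $K$, the following holds for all large $k$. If $G$ is the map of a return $(k,\beta)$ at any point $x$, with $|\beta|\le K$, then neither $G^u$ nor $(G^s)^{-1}$ sends a nondegenerate compact arc containing $x$ into itself. In particular, $(x,x)$ is the only fixed point of $G$.*

*Proof.* Suppose that $G^uJ\subset J$, that is, $f^kJ\subset h_{\bar\beta}J$. Put $\delta=\delta(K^*)$ and $D=\max\|Df^{\pm1}\|$. Choose $j\in\mathbb Z$ with $\delta/D\le|f^jJ|\le\delta$. Then
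$$f^k(f^jJ)\subset h_{f^j\bar\beta}(f^jJ).$$
The left side has length at least $\lambda^{-k}\delta/D$. The right side has length at most $1$, by (Q) and (H). This bounds $k$.

If $(G^s)^{-1}J\subset J$, then $J'=h_{\bar\beta}J$ satisfies $f^{-k}J'\subset h_\beta J'$, and the same argument applies. ∎

**Lemma 2.** *Given $K$, for all large $k$ the set $X(k,K)$ is contained in finitely many periodic circles.*

*Proof.* We first show that $X(k,K)$ is covered by finitely many plaques when $k$ is as in Lemma 1. Let $x_i\to x$ in $X(k,K)$, and join $f^kx_i$ to $x_i$ by center arcs of length at most $K$. Along a subsequence these arcs converge to an arc $\beta$. By (R), for large $i$ the coordinates of $x_i$ are fixed by the map of the return $(k,\beta)$. By Lemma 1, $x_i$ lies in the plaque of $x$. So $X(k,K)$ is locally contained in a single plaque, and the claim follows by compactness.

The leaves meeting $X(k,K)$ are therefore finite in number, and each is fixed by $f^k$. Suppose that the leaf $L$ of some $x\in X(k,K)$ is a line. Then $g=f^{2k}|_L$ is increasing, and $d_c(x,gx)\le K_1:=K+K^*$. We bound $d_c(y,gy)$ for every $y\in L$.

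- If $g$ has no fixed point, the intervals $g^j[x,gx]$, $j\in\mathbb Z$, tile $L$. The points $y$ and $gy$ lie in adjacent tiles, so $d_c(y,gy)\le2K_1^*$.
- If $g$ has a fixed point, the forward or backward iterates of $[y,gy]$ converge to a fixed point. One of them has length at most $1$, so $d_c(y,gy)\le 2C$ by (Q).

Thus $L\subset X(2k,K_2)$, where $K_2$ depends only on $K$. For large $k$, the first paragraph shows that finitely many plaques cover $L$. This is impossible, since $L$ has infinite length. ∎

## 3. Periodic circles are dense

The hypotheses in parts (1) and (2) both lead to the following property.

> **(T)** Every nonempty $f$-invariant union of $cs$-leaves, or of $cu$-leaves, is dense in $M$.

The next lemma is needed only for part (2).

**Lemma 3.** *A center leaf $L$ meets an unstable leaf $W$ in a nowhere dense subset of $W$.*

*Proof.* Choose $\varepsilon>0$ so that a center arc and an unstable arc, both of length at most $\varepsilon$, meet at most once. Suppose that a center arc $\beta$ meets $W$ at least $m$ times. For large $n$, the map $f^{-n}$ brings $m$ such intersections into one unstable arc of length $\varepsilon$. Hence $m\le 1+|\beta|^*/\varepsilon$. So a center ray that returns to $W$ has a first return.

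The unit center vectors based on $W$ form two lines. For such a vector $v$, let $P(v)$ be the unit velocity at the first return to $W$ of the center ray in direction $v$, if it returns. When we slide $W$ along a first-return arc, the intermediate unstable leaves are distinct from $W$. So every point of $W$ travels along a first-return arc. Thus, on each of the two lines, $P$ is either nowhere defined or a homeomorphism onto one of the two lines.

An infinite forward orbit of $P$ therefore eventually stays in lines that $P^4$ preserves and on which it is increasing. So every forward orbit is a finite union of monotone sequences, and is nowhere dense. Finally, $L\cap W$, if nonempty, is the projection of the forward orbits of two opposite vectors. ∎

**Lemma 4.** *If $f$ is chain-recurrent or $W^c$ has a dense leaf, then (T) holds.*

*Proof.* Both hypotheses pass to $f^{-1}$, and the closure of a union of leaves is a union of leaves. So it suffices to rule out a closed invariant union $\Lambda$ of $cu$-leaves with $\emptyset\ne\Lambda\ne M$.

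The set $U$ of points at stable distance less than $\varepsilon$ from $\Lambda$ is open and satisfies $f(\overline U)\subset U$. For small $\varepsilon$ it is not all of $M$. So $f$ is not chain-recurrent.

Suppose that $L$ is a dense center leaf. In a box around a boundary point of $\Lambda$ we find $x\in\Lambda$ and a short open interval $I\subset W^s(x)\setminus\Lambda$ with endpoint $x$. In the box at $x$, consider the points $y\in L$ with coordinates $(a,b)$ such that $a\in I$. Their second coordinates $b$ are dense in an interval of $W^u(x)$.

For each such $y$, the component of $W^s(y)\setminus\Lambda$ containing $y$ has an endpoint with coordinates $(x,b)$. This endpoint lies on $W^c(b)$. Holonomy along $L$ preserves $\Lambda$, so it maps any one of these components onto any other. Their endpoints therefore lie on at most two center leaves, and so do all the points $b$. This contradicts Lemma 3. ∎

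**We assume (T) from now on.** Let $\gamma$ be a periodic circle and $\Gamma=\bigcup_n f^n\gamma$. The union $W^s(\Gamma)$ of the stable leaves meeting $\Gamma$ is invariant. It is also a union of center leaves, because sliding a stable leaf keeps its points of $\Gamma$ in $\Gamma$. So it is a union of $cs$-leaves. The same reasoning applies to $W^u(\Gamma)$, and (T) gives
$$W^s(\Gamma)\text{ and }W^u(\Gamma)\text{ are dense in }M. \tag{D}$$
Their intersection is dense too, since nearby local $cs$- and $cu$-leaves intersect.

**Lemma 5.** *The union of the periodic circles is dense in $M$.*

*Proof.* It is enough to prove the following claim.

> If the limit sets $\alpha(x)$ and $\omega(x)$ meet a common center leaf, then periodic circles pass arbitrarily close to $x$.

Indeed, applying the claim to a point of a minimal set of $f$ gives one periodic circle $\gamma$, with orbit $\Gamma$. The claim then applies to each point of the dense set $W^s(\Gamma)\cap W^u(\Gamma)$, since both of its limit sets meet $\gamma$.

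To prove the claim, let $\beta$ be a center arc from $p'\in\omega(x)$ to $p\in\alpha(x)$. Identify $W^s(p)$ and $W^u(p)$ with $\mathbb R$, with $p$ at $0$, and write $(s,u)$ for the coordinates near $p$. Define $(s',u')$ near $p'$ by following center arcs close to $\beta$ and then applying $(s,u)$. The functions $s,s'$ are constant on local $cu$-leaves, and $u,u'$ are constant on local $cs$-leaves.

Fix a small $\varepsilon>0$. Take $m,n\to\infty$ along sequences such that $y=f^{-m}x\to p$ and $y'=f^nx\to p'$. Put $k=m+n$.

At the two ends of $W^s_\varepsilon(y)$, the values of $s$ have opposite signs and stay bounded away from $0$. On the other hand, $s'\circ f^k$ tends to $0$ uniformly on this arc. By the intermediate value theorem, for large $k$ there is $a\in W^s_\varepsilon(y)$ with
$$s(a)=s'(f^ka).$$
Symmetrically, there is $b\in f^{-k}W^u_\varepsilon(y')$ with
$$u(b)=u'(f^kb).$$
For $0\le i\le k$, both $f^ia$ and $f^ib$ are within $\varepsilon$ of $f^iy$.

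Let $w_i$ be the point where the local unstable leaf of $f^ia$ meets the local $cs$-leaf of $f^ib$. Invariance of the foliations and uniqueness of local intersections give $w_i=f^iw_0$. The two displayed equations give $(s,u)(w_0)=(s',u')(w_k)$. Hence $w_0\in X(k,|\beta|+2)$. By Lemma 2, for large $k$ the point $w_0$ lies on a periodic circle. So does $w_m$, whose distance from $x$ tends to $0$ with $\varepsilon$. ∎

## 4. A relation between the dynamics and the holonomy

Recall Poincaré's translation number (see [KH, §11.1]). If $A$ is an increasing homeomorphism of $\mathbb R$ commuting with $t\mapsto t+1$, there is a unique $\rho\in\mathbb R$ such that
$$|A^n(t)-t-n\rho|\le1\qquad\text{for all }t\in\mathbb R,\ n\in\mathbb Z. \tag{P}$$

**Proposition 6.** *Some $X(d,K)$, with $d\ge0$, has nonempty interior.*

*Proof.* **Step 1: two commuting maps.** Fix a periodic circle $\gamma$, viewed as a loop based at a point $p$. Choose a large $k$ such that $f^k$ preserves $\gamma$ and its orientation. Choose an arc $\beta$ in $\gamma$ from $f^kp$ to $p$, with $|\beta|\le|\gamma|$.

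The maps of the returns $(k,\beta)$ and $(0,\gamma)$ commute, because the path "$f^k\gamma$, then $\beta$" is homotopic in $\gamma$ to "$\beta$, then $\gamma$". Let $F$ and $H$ be their respective squares. These preserve each component of $W^s(p)\setminus\{p\}$ and of $W^u(p)\setminus\{p\}$. Choose one component of each.

The arc defining $F$ has length at most $|\gamma|+|\gamma|^*$, independently of $k$. By Lemma 1, on the chosen half-lines $F^s$ moves every point toward $p$ and $F^u$ moves every point away from $p$. A fixed-point-free homeomorphism of a line is conjugate to a translation. So we can identify each half-line with $\mathbb R$, with $p$ at $-\infty$, in such a way that
$$F(s,u)=(s-1,\,u+1).$$
Now $H^s$ and $H^u$ commute with the unit translation. Let $\rho^s$ and $\rho^u$ be their translation numbers. Reversing $\gamma$ if necessary, we may assume that $\rho^s+\rho^u\le0$.

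**Step 2: going around $\gamma$ without leaving the box.** For $n\ge0$ put
$$G_n=F^{-\lfloor n\rho^u\rfloor}H^n .$$
By (P),
$$G_n^s(s)\le s+n\rho^s+1+\lfloor n\rho^u\rfloor\le s+1,$$
$$G_n^u(u)\le u+n\rho^u+1-\lfloor n\rho^u\rfloor\le u+2 .$$
So the quadrants $Q_c=(-\infty,c)^2$ satisfy $G_n(Q_c)\subset Q_{c+2}$ for all $n\ge0$. As $c\to-\infty$, these quadrants shrink to $(p,p)$.

The steps $G_{n+1}G_n^{-1}$ take at most two values, namely $F^{-e}H$ with $e=\lfloor\rho^u\rfloor$ or $e=\lfloor\rho^u\rfloor+1$. Apply (R) to these two return maps. For sufficiently negative $c$, each of them sends any plaque with coordinates in $Q_{c+2}$ to a plaque of the box that lies in the $f$-orbit of the same center leaf. Fix such a $c$. By induction on $n$:

> For $z\in Q_c$, all the plaques $G_n(z)$, $n\ge0$, lie in the $f$-orbit of the center leaf of $z$.

**Step 3: pigeonhole.** Call $z\in Q_c$ *good* if its plaque lies in a periodic circle. Good points are dense in $Q_c$, by Lemma 5. The orbit of a periodic circle contains only finitely many plaques of the box. So $\{G_n(z):n\ge0\}$ is finite for every good $z$.

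Take one good point $z$. Then $G_{n+N}(z)=G_n(z)$ for some $n\ge0$ and $N\ge1$. Thus $H^N(z)=F^m(z)$ for an integer $m$, and so $\rho^u=m/N$. Put $G=F^{-m}H^N$. Then $G_{jN}=G^j$ for all $j\geq0$.

It follows that *every* good point has a finite forward $G$-orbit. Since $G$ is increasing in each coordinate, it fixes every good point. By density,
$$F^{-m}H^N=\mathrm{id}\quad\text{on }Q_c .$$

**Step 4: reading the relation.** The map $G$ or its inverse comes from a return $(d,\eta)$ with $d=2k|m|$. Let $U$ be the nonempty open set of points that are sufficiently close to $p$ and have coordinates in $Q_c$. By (R), for each $y\in U$ a center arc close to $\eta$ joins $f^dy$ to the plaque of $y$.

If $m\ne0$, this says that $U\subset X(d,|\eta|+2)$. If $m=0$, then $\eta$ winds $2N$ times around $\gamma$. The leaf of $y$ follows $\eta$ and comes back to its initial plaque, so it closes up. In that case $U\subset X(0,|\eta|+2)$. ∎

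## 5. End of the proof

**Lemma 7.** *If $X(d,K)$ has nonempty interior, then $X(d,K')=M$ for some $K'$.*

*Proof.* By Lemma 5, the interior $U$ of $X(d,K)$ meets a periodic circle $\gamma$. Let $\Gamma$ be the orbit of $\gamma$. The set $V$ of points at center distance at most $|\gamma|$ from $U$ is a neighborhood of $\gamma$.

By (Q) and the triangle inequality, $V\subset X(d,K_1)$ with $K_1=K+|\gamma|+|\gamma|^*$. (For $d=0$ this is immediate.) By (Q) again, $\bigcup_{n\in\mathbb Z}f^nV\subset X(d,K_1^*)$. This union contains $W^s(\Gamma)$, which is dense by (D). Since $X(d,K_1^*)$ is closed, it equals $M$. ∎

**Lemma 8.** *If $X(d,K)=M$ with $d\ge1$, then $f^d$ is a discretized Anosov flow.*

*Proof.* Let $S=X(0,2K)$. Since $f^d$ fixes every center leaf, $S\subset X(nd,2K)$ for all $n\ge1$. By Lemma 2, $S$ is a finite union of circles.

For $x\notin S$ there is exactly one center arc of length at most $K$ from $x$ to $f^dx$. Let $v(x)\in E^c(x)$ be its initial velocity, so that $\|v(x)\|$ is its length. By uniqueness and compactness, $v$ is continuous on $M\setminus S$.

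At a point $x\in S$, every limit value of $v$ is the initial velocity of a center arc of length at most $K$ from $x$ to $f^dx$. There are finitely many such arcs. Moreover, $x$ has arbitrarily small neighborhoods $B$ for which $B\setminus S$ is connected, being a box with one plaque removed. So there is only one limit value, and $v$ extends continuously to $M$. The center arc with initial velocity $v(x)$ still ends at $f^dx$.

Suppose that $v(x)=0$. Then $f^dx=x$. For $y\in W^u(x)$ close to $x$, the points $y$ and $f^dy$ are joined both by a short unstable arc and by a short center arc. Hence $f^dy=y$, which contradicts unstable expansion.

So $v$ never vanishes, and it orients $W^c$. Let $\varphi$ be the unit-speed flow along the oriented leaves of $W^c$. Then $f^d(x)=\varphi_{\tau(x)}(x)$, where $\tau=\|v\|$ is continuous and positive. ∎

**Proof of the Theorem.** Under either hypothesis, (T) holds by Lemma 4. By Proposition 6 and Lemma 7, $X(d,K)=M$ for some $d\ge0$ and some $K$.

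If $d\ge1$, then $f^d$ is a discretized Anosov flow, by Lemma 8. If $d=0$, then every center leaf is a circle of length at most $K$, so $f$ is a skew-product. The latter case cannot occur when $W^c$ has a dense leaf. ∎
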